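# Embeddable complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Noetherian local ring is *embeddable* if it is a homomorphic image of a regular local ring. Heitmann and Jorgensen proved that one-dimensional complete intersection domains are embeddable, and found a three-dimensional complete intersection that is not. We settle the remaining cases in dimensions one and two, as well as the question for excellent rings.

A complete intersection is embeddable if it has dimension one, or is countable, or is excellent of cardinality at most $\aleph_1$. Each bound is sharp in every residue characteristic: there is a nonembeddable two-dimensional hypersurface domain of cardinality $\aleph_1$, and a nonembeddable two-dimensional excellent Henselian hypersurface of cardinality $\aleph_2$. The assertion that all excellent complete intersections with residue field $\mathbb C$ are embeddable is equivalent to the continuum hypothesis.

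## 1. Introduction

Grothendieck [EGA, IV, 19.3] defined a Noetherian local ring to be a *complete intersection* if its completion is the quotient of a regular local ring by a regular sequence. For over forty years it was not known whether the ring itself must be such a quotient. This amounts to asking whether it is *embeddable*, that is, a homomorphic image of a regular local ring. Heitmann and Jorgensen [HJ] proved that the answer is yes for one-dimensional domains, and constructed a counterexample of dimension three. To our knowledge, the question has remained open in dimension two, for one-dimensional rings with zerodivisors, and for excellent rings.

There is some reason to expect a positive answer for excellent rings. Complete local rings are embeddable by Cohen's theorem, and $F$-finite local rings are embeddable by a theorem of Gabber [Ga, Remark 13.6]. By results of Hinich [Hi] and Kawasaki [Ka], every excellent Henselian local ring is at least a quotient of a Gorenstein ring.

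We show that the answer is governed by dimension and cardinality, and we find the exact thresholds. The positive result is the following.

**Theorem 3.6.** *A Noetherian local ring $R$ is embeddable in each of the following cases.*

1. *$R$ is a one-dimensional complete intersection.*
2. *$R$ is countable, and is either a complete intersection or a Henselian ring whose formal fibers are complete intersections.*
3. *$R$ is excellent, $|R|\le\aleph_1$, and $R$ is either a complete intersection or Henselian.*

In the other direction, Theorem 4.4 gives a nonembeddable domain of cardinality $\aleph_1$ with completion $k[[x,y,z]]/(z^2)$. Theorem 5.4 gives nonembeddable excellent Henselian hypersurfaces of cardinality $\aleph_2$, among them a ring of dimension two and a normal domain of dimension four. These theorems use no axioms beyond ZFC. Together they show that, for excellent rings with residue field $\mathbb C$, a positive answer is equivalent to the continuum hypothesis (Corollary 5.6).

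The idea behind the counterexamples comes from Olberding's analysis of one-dimensional stable rings [O1, Theorems 2.13, 4.7 and 5.6]. An extension $R\subseteq S$ is *quadratic* if $st\in sR+tR+R$ for all $s,t\in S$. When the normalization $S$ of $R$ is a DVR, the extension is quadratic, and $S/R$ is nonzero and divisible, the completion of $R$ contains a nonzero prime ideal of square zero. In multiplicity two, Olberding's classification has two analytically ramified types: these domains, and rings that already contain a principal prime of square zero.

Our two-dimensional examples are the analogues of these two types. For the first we use the method of derivations, due to Ferrand and Raynaud [FR] and developed in [GL, O2]. The additional point is that in dimension two the module $S/R$ can be twisted independently along uncountably many curves, and an embedding would undo all the twists at once.

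The twisted module resembles the nonstandard uniserial modules over valuation domains; see [FS, Chapter X]. The influence of cardinality on the projective dimension of flat modules, which underlies Sections 3 and 5, was studied in [Gr, RG]. The counting step in Lemma 5.3 is the usual free set argument; compare [Ku].

*Conventions.* Rings are commutative with identity. A hat denotes completion at the maximal ideal. We write $N[r]$ for the submodule of $N$ annihilated by $r$. An ordinal is identified with the set of its predecessors.

## 2. Preliminaries and background

### 2.1. Complete intersections

**Proposition 2.1** ([Av1] and [Ma, Theorems 14.2 and 21.2]). *Let $R$ be a local complete intersection.*

1. *The formal fibers of $R$ are locally complete intersections.*
2. *If $R=Q/I$ with $(Q,\mathfrak n)$ regular, then $I$ is generated by a regular sequence. If $R$ is embeddable, we can arrange that $I\subseteq\mathfrak n^2$. In that case $I$ is principal if the embedding dimension of $R$ is $\dim R+1$.*

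### 2.2. André–Quillen homology

We write $H_i(A,B,M)$ for the André–Quillen homology of an $A$-algebra $B$ with coefficients in a $B$-module $M$. We use its formal properties from [An1], especially the Jacobi–Zariski sequence and compatibility with direct limits. If $B=A[X]/\mathcal I$, with $X$ any set of variables, then
$$H_1(A,B,M)=\ker\big(\mathcal I/\mathcal I^2\otimes M\to\Omega_{A[X]/A}\otimes M\big).$$
We call $\mathcal I/\mathcal I^2$ the *conormal module* of $A[X]\to B$.

**Proposition 2.2** ([An1, Supplément], [Av2, Theorem 1.2] and [An2]). *Let $A\to B$ be a homomorphism of Noetherian rings.*

1. *It is regular if and only if $H_1(A,B,-)=0$. In that case $\Omega_{B/A}$ is flat.*
2. *If it is flat and its fibers are locally complete intersections, then $H_2(A,B,-)=0$.*
3. *If it is flat and local, its closed fiber is geometrically regular, and $A$ is excellent, then it is regular.*

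**Lemma 2.3.** *Suppose that $H_2(A,B,-)=0$. Let $\mathbb Z[X]\to A$ and $A[Y]\to B$ be surjections with conormal modules $C$ and $C''$, and let $C'$ be the conormal module of $\mathbb Z[X,Y]\to B$. Then $C''$ is flat, and there is an exact sequence*
$$0\to C\otimes_AB\to C'\to C''\to0.$$

*Proof.* The Jacobi–Zariski sequence of $A\to A[Y]\to B$ gives $H_2(A[Y],B,-)=0$. Hence the functor $H_1(A[Y],B,-)=C''\otimes_B-$ is exact. The displayed sequence is part of the Jacobi–Zariski sequence of $\mathbb Z[X,Y]\to A[Y]\to B$. ∎

### 2.3. Mittag-Leffler modules

A module $M$ is *Mittag-Leffler* if $M\otimes\prod N_i\to\prod(M\otimes N_i)$ is injective for every family $(N_i)$. It is *pure-projective* if it is a summand of a direct sum of finitely presented modules.

**Proposition 2.4** ([RG], [St, Commutative Algebra] and [Au]).

1. *Finitely presented modules are Mittag-Leffler. The property is preserved by direct sums, pure submodules, pure extensions, directed unions of pure submodules, and base change. It descends along faithfully flat maps.*
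2. *A countably generated Mittag-Leffler module is pure-projective.*
3. *A flat Mittag-Leffler module over a local ring is the directed union of its finitely generated free pure submodules.*
4. *A countably presented flat module has projective dimension at most one. So does the union of a continuous well-ordered chain, starting at $0$, whose successive quotients have projective dimension at most one.*

## 3. Embeddable rings

In this section we construct a regular ring mapping onto $R$ as a limit of nilpotent thickenings of $R$.

**Notation 3.1.** For a Noetherian local ring $A$, let $C(A)$ be the conormal module of the surjection $\mathbb Z[X_a:a\in A]\to A$.

A *Cohen presentation* is an isomorphism $\widehat A=P/\mathfrak a$, where $(P,\mathfrak n)$ is a power series ring in finitely many variables over a field of characteristic zero or over a complete DVR of characteristic zero uniformized by a prime number. The map $\mathbb Z\to P$ is regular, and it is formally smooth for the $\mathfrak n$-adic topology.

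**Lemma 3.2.** *Let $A$ be a Noetherian local ring whose formal fibers are locally complete intersections, and let $\widehat A=P/\mathfrak a$ be a Cohen presentation.*

1. *For each finitely generated $A$-module $M$, the module $H_1(\mathbb Z,A,M)\otimes_A\widehat A$ embeds in $\mathfrak a/\mathfrak a^2\otimes_{\widehat A}\widehat M$.*
2. *$C(A)$ is Mittag-Leffler. In particular, it is pure-projective if $A$ is countable.*
3. *If $A$ is Henselian and $C(A)$ is pure-projective, then $\mathfrak a/\mathfrak a^2$ is the completion of a finitely generated $A$-module.*

*Proof.* (1) By Proposition 2.2, $H_2(A,\widehat A,-)=0$ and $H_1(\mathbb Z,P,-)=0$. Hence there are injections
$$H_1(\mathbb Z,A,\widehat M)\to H_1(\mathbb Z,\widehat A,\widehat M)\to H_1(P,\widehat A,\widehat M)=\mathfrak a/\mathfrak a^2\otimes\widehat M.$$
By flatness, the first module is $H_1(\mathbb Z,A,M)\otimes\widehat A$.

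(2) Lift $\mathbb Z[X]\to A\to\widehat A$ to $P$, and extend the lift to a surjection $\mathbb Z[X,Y]\to P$ with kernel $\mathcal K$. Let $C'$ be the conormal module of $\mathbb Z[X,Y]\to\widehat A$, and put $G=\mathcal K/\mathcal K^2\otimes_P\widehat A$. There is an exact sequence
$$G\to C'\to\mathfrak a/\mathfrak a^2\to0.$$
Since $H_1(\mathbb Z,P,-)=0$, the composite $G\to C'\to\Omega_{\mathbb Z[X,Y]/\mathbb Z}\otimes\widehat A$ is a pure embedding into a free module. Therefore $G$ is Mittag-Leffler and is pure in $C'$. As $\mathfrak a/\mathfrak a^2$ is finitely presented, $C'\cong\mathfrak a/\mathfrak a^2\oplus G$.

Lemma 2.3 now gives an exact sequence
$$0\to C(A)\otimes\widehat A\to\mathfrak a/\mathfrak a^2\oplus G\xrightarrow{\ q\ }C''\to0$$
with $C''$ flat. Statement (2) follows from Proposition 2.4(1) and (2).

(3) Let $i$ be the inclusion of $\mathfrak a/\mathfrak a^2$ in the middle term. Since $C''$ is flat, $qi$ factors through some $\widehat A^r$. Lifting $\widehat A^r\to C''$ through $q$, we obtain a map $i'$ that factors through $\widehat A^r$ and satisfies $q(i-i')=0$. Thus the identity of $\mathfrak a/\mathfrak a^2$ factors through $(C(A)\oplus A^r)\otimes\widehat A$. By pure-projectivity it factors through $\widehat M$ for some finitely generated $A$-module $M$.

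Consequently $\mathfrak a/\mathfrak a^2$ is isomorphic to the image of an idempotent $e$ of $\operatorname{End}(M)\otimes\widehat A$. Because $A$ is Henselian, some idempotent $e'$ of $\operatorname{End}(M)$ is congruent to $e$ modulo the maximal ideal of $A$. The two idempotents are conjugate, so $\mathfrak a/\mathfrak a^2$ is the completion of $e'M$. ∎

For excellent rings we can go one cardinal further.

**Lemma 3.3.** *If $A$ is an excellent local ring of cardinality $\aleph_1$, then $C(A)$ is pure-projective.*

*Proof.* Call a countable subring $A'\subseteq A$ *closed* if the following hold.

- (i) Each element of $A'$ that is a unit in $A$ is a unit in $A'$.
- (ii) The $A$-module of relations on any finite list of elements of $A'$ is generated by relations over $A'$.
- (iii) For each finite list $g$ of polynomials in $A'[T_1,\dots,T_m]$, the nilradical of $A[T]/(g)$ and an ideal defining its singular locus are generated by images of polynomials over $A'$.

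Singular loci are closed because $A$ is excellent. Each condition therefore asks for finitely many further elements for each finite list of data. Hence every countable subset lies in a closed subring, and the union of a countable chain of closed subrings is closed. It follows that $A$ is the union of a continuous chain $(A_\alpha)_{\alpha<\omega_1}$ of closed subrings.

**Claim.** *If $A'$ is closed, then $A'$ is Noetherian and local, and $A'\to A$ is faithfully flat and regular.*

By (i) and (ii), $A'$ is local and $A'\to A$ is flat and local. Thus the map is faithfully flat and $A'$ is Noetherian.

Let $\kappa$ be a finite extension of the residue field of a prime of $A'$. Write $\kappa$ as the quotient field of a domain $D=A'[T]/(g)$. Then $D\subseteq D\otimes_{A'}A$. By (iii), the nilradical of $D\otimes A$ is generated by elements of $D$, so it is zero. The singular locus of $D\otimes A$ is therefore a proper subset, and by (iii) it is defined by a nonzero ideal of $D$. Hence $\kappa\otimes_{A'}A$ is regular, proving the claim.

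By faithfully flat descent [Ma, Theorem 32.1], the maps $A_\alpha\to A_{\alpha+1}$ are regular. So is $A_0\to\widehat{A_0}$, because $A_0\to A\to\widehat A$ is regular. Thus $C(A_0)$ is pure-projective by Lemma 3.2(2).

The modules $\Omega_{A_\alpha/A_0}\otimes_{A_\alpha}A$ form a continuous chain with union $\Omega_{A/A_0}$. Its successive quotients $\Omega_{A_{\alpha+1}/A_\alpha}\otimes A$ are flat and countably presented, so $\Omega_{A/A_0}$ has projective dimension at most one.

Let $C''$ be the conormal module of $A_0[X_a:a\in A\setminus A_0]\to A$. Since $H_1(A_0,A,A)=0$, it is the kernel of a surjection from a free module onto $\Omega_{A/A_0}$, and so it is projective. By Lemma 2.3, $C(A)\cong(C(A_0)\otimes A)\oplus C''$. ∎

**Definition 3.4.** Let $(R,\mathfrak m)$ be a Noetherian local ring with Cohen presentation $\widehat R=P/I$. An *$n$th thickening* of $R$ is a Noetherian local ring $A$ with a surjection $A\to R$ and an identification $\widehat A=P/I^n$ compatible with the maps to $\widehat R$.

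**Lemma 3.5.** *Let $A$ be an $n$th thickening of $R$. Suppose that*

- (a) *$I^n/I^{n+1}=\widehat J$ for a finitely generated $R$-module $J$, and*
- (b) *every $A$-linear map $C(A)\to\widehat J$ is congruent modulo $\mathfrak m\widehat J$ to an $A$-linear map $C(A)\to J$.*

*Then there is an $(n+1)$st thickening $A'$ with a surjection $A'\to A$ that completes to the natural map $P/I^{n+1}\to P/I^n$.*

*Proof.* Write $A=\mathbb Z[X]/\mathcal I$ as in Notation 3.1. Choose a lift $\varphi:\mathbb Z[X]\to P$ of the map to $\widehat A$. It induces a map $C(A)\to I^n/I^{n+1}=\widehat J$. By (b), this is congruent to some $\psi:C(A)\to J$. Push out
$$0\to C(A)\to\mathbb Z[X]/\mathcal I^2\to A\to0$$
along $\psi$. We obtain a square zero extension $A'$ of $A$ by $J$, which is a Noetherian local ring.

By the congruence, $\varphi$ and the map $J\to J/\mathfrak mJ=I^n/\mathfrak nI^n$ define a ring homomorphism $A'\to P/\mathfrak nI^n$. The induced map
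$$\widehat{A'}/\mathfrak m\widehat J\to P/\mathfrak nI^n$$
is a morphism of extensions of $\widehat A$ by $J/\mathfrak mJ$, and hence an isomorphism.

By formal smoothness, the resulting map $P\to\widehat{A'}/\mathfrak m\widehat J$ lifts to $\sigma:P\to\widehat{A'}$. Nakayama's lemma gives $\sigma(I^n)=\widehat J$. Also $\sigma(I^{n+1})=0$, since $I$ annihilates $\widehat J$. The induced surjective endomorphism of the Noetherian module $I^n/I^{n+1}=\widehat J$ is bijective. Therefore $\sigma$ induces an isomorphism $P/I^{n+1}\cong\widehat{A'}$. ∎

**Theorem 3.6.** *A Noetherian local ring $R$ is embeddable in each of the following cases.*

1. *$R$ is a one-dimensional complete intersection.*
2. *$R$ is countable, and is either a complete intersection or a Henselian ring whose formal fibers are complete intersections.*
3. *$R$ is excellent, $|R|\le\aleph_1$, and $R$ is either a complete intersection or Henselian.*

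*Proof.* Fix a Cohen presentation $\widehat R=P/I$, and let $A$ be an $n$th thickening. The kernel of $A\to R$ is nilpotent. Thus $A$ has the same formal fibers as $R$, and it inherits excellence, the Henselian property, and the bounds on cardinality. In every case Lemma 3.2 applies to $A$, with $\mathfrak a=I^n$.

**Claim 1.** *Condition (a) of Lemma 3.5 holds.*

If $R$ is a complete intersection, then $I^n/I^{n+1}$ is free over $\widehat R$, and we take $J$ free. Otherwise $A$ is Henselian. By Lemmas 3.2 and 3.3, $I^n/I^{2n}=\widehat M$ for a finitely generated $A$-module $M$, and we take $J=M\otimes_AR$.

**Claim 2.** *Condition (b) of Lemma 3.5 holds.*

In cases (2) and (3), $C(A)$ is pure-projective. It is therefore enough to approximate maps $M\to\widehat J$ with $M$ finitely presented. This is possible because $\operatorname{Hom}_A(M,\widehat J)=\operatorname{Hom}_A(M,J)\otimes\widehat A$.

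In case (1), put $C=C(A)\otimes_AR$. There is an exact sequence
$$0\to H\to C\to D\to0,$$
where $H=H_1(\mathbb Z,A,R)$ and $D$ is a submodule of a free $R$-module. Since $R$ has injective dimension one, $\operatorname{Ext}^1_R(D,R)=0$.

By Lemma 3.2(1), $H\otimes\widehat R$ embeds in the finite free module $I^n/I^{n+1}$. So $H$ is finitely generated, and is zero or maximal Cohen–Macaulay. As $R$ is Gorenstein, $\operatorname{Ext}^1_R(H,R)=0$. Hence $\operatorname{Ext}^1_R(C,R)=0$.

Let $x\in\mathfrak m$ be a nonzerodivisor. Since $xJ$ is finite free, every map $C\to\widehat J/x\widehat J=J/xJ$ lifts to $J$. This proves Claim 2.

Starting from $R_1=R$, we obtain compatible thickenings $R_1\leftarrow R_2\leftarrow\cdots$. For $m\ge n$, the kernel of $R_m\to R_n$ is the $n$th power of the kernel of $R_m\to R$, as can be checked after completion. By [EGA, $0_{\rm I}$, 7.2.7 and 7.2.8], $Q=\varprojlim R_n$ is Noetherian and is complete along an ideal $\mathfrak b$ with $Q/\mathfrak b^n=R_n$. Thus $Q$ is local with completion $P$. It is regular and maps onto $R$. ∎

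**Remark 3.7.** By Proposition 2.1(1), the formal fibers of an embeddable ring are complete intersections. So this condition characterizes embeddability among countable Henselian Noetherian local rings.

## 4. A quadratic subring of a regular local ring

We turn to dimension two. We first construct the module that will be $S/R$.

**Setting 4.1.** Let $k_0$ be a prime field, and let $k=k_0(t_{\alpha,m}:\alpha<\omega_1,\ m\ge0)$ be purely transcendental over it. Let $S=k[x,y]_{(x,y)}$, with quotient field $F$.

To each height one prime $\mathfrak p$ of $S$ we assign a unit $a_{\mathfrak p}$ of $\widehat S$. If $\mathfrak p=(x-t_{\alpha,0}y)$, put
$$a_{\mathfrak p}=1+\sum_{m\ge1}t_{\alpha,m}y^m.$$
For all other $\mathfrak p$, put $a_{\mathfrak p}=1$. Let $N\subseteq(\widehat S\otimes_SF)/\widehat S$ be the $S$-module of classes of elements $\xi$ such that
$$\xi\in a_{\mathfrak p}F+(\widehat S\otimes_SS_{\mathfrak p})\quad\text{for every height one prime }\mathfrak p.$$

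**Lemma 4.2.** *For each nonzero nonunit $r\in S$, the module $N[r]$ is isomorphic to $S/rS$ and is generated by the class of $a_r/r$ for some unit $a_r\in\widehat S$. If $rS=\mathfrak p$ is prime, we may take $a_r=a_{\mathfrak p}$. The module $N$ is torsion and divisible, and $|N|=\aleph_1$.*

*Proof.* Put $A=S/rS$, and let $K=\prod_{\mathfrak p\ni r}A_{\mathfrak p}$ be its total ring of quotients. The elements $a_{\mathfrak p}$ define a unit $a$ of $\widehat A\otimes K$. Since $F\cap(\widehat S\otimes S_{\mathfrak p})=S_{\mathfrak p}$, the rule $h/r\mapsto h$ identifies $N[r]$ with $\widehat A\cap aK$.

Let $w$ be a nonzerodivisor in the maximal ideal of $A$. Then $\widehat A\otimes K=\widehat A[1/w]=K+w^m\widehat A$ for all $m$. Approximating $a^{-1}$, we find $b\in K$ with $a':=ab\in1+w\widehat A$. By faithful flatness, $b$ is a unit of $K$. Hence
$$\widehat A\cap aK=a'(\widehat A\cap K)=a'A.$$
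Let $a_r$ be a lift of $a'$. If $rS=\mathfrak p$, then $a$ is already a unit of $\widehat A$, and we can use $a'=a$.

Finally, $N$ is the union of the modules $N[r]$. For $s\ne0$ we have $N[r]=sN[rs]$, because $N[rs]\cong S/rsS$. The remaining assertions follow. ∎

**Lemma 4.3.** *There is a derivation $D:S\to\widehat S\otimes F$ whose reduction $d$ modulo $\widehat S$ takes values in $N$ and satisfies $d(sS)=N$ for every nonzero $s\in S$.*

*Proof.* List the indeterminates $t_{\alpha,m}$ as $(\tau_\gamma)_{\gamma<\omega_1}$. List $(S\setminus\{0\})\times N$ as $(s_\alpha,\nu_\alpha)_{\alpha<\omega_1}$. Choose a strictly increasing family $(\gamma_\alpha)$ such that $s_\alpha$ is a rational function of $x$, $y$ and the $\tau_\gamma$ with $\gamma<\gamma_\alpha$.

A derivation on $S$ can be prescribed freely on $x$, $y$ and the $\tau_\gamma$. Set $dx=dy=0$, and define $d\tau_\gamma\in N$ recursively. If $\gamma$ is not one of the $\gamma_\alpha$, put $d\tau_\gamma=0$. If $\gamma=\gamma_\alpha$, then $ds_\alpha$ is already determined, and divisibility lets us solve
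$$s_\alpha\,d\tau_\gamma=\nu_\alpha-\tau_\gamma\,ds_\alpha.$$
Then $d(s_\alpha\tau_\gamma)=\nu_\alpha$. To obtain $D$, lift the prescribed values to $\widehat S\otimes F$. ∎

**Theorem 4.4.** *The ring $R=\ker d$ has the following properties.*

1. *$R$ is a Noetherian local domain of cardinality $\aleph_1$, and $\widehat R\cong k[[x,y,z]]/(z^2)$.*
2. *$S$ is the normalization of $R$, the extension $R\subseteq S$ is quadratic, and $S/R\cong N$ is divisible.*
3. *$R$ is not embeddable.*

*Proof.* An element of $R$ that is a unit in $S$ is a unit in $R$, so $R$ is local. By Lemma 4.3, $S=R+sS$ for every $s\ne0$. For a nonzero nonunit $s$, writing $s\in R+s^2S$ shows that a unit multiple of $s$ lies in $R$.

(1) Let $r$ be a nonzero nonunit of $R$. The snake lemma, applied to multiplication by $r$ on $0\to R\to S\to N\to0$, gives
$$0\to N[r]\to R/rR\to S/rS\to0. \tag{4.1}$$
The first map sends $ds\in N[r]$ to the class of $rs$. Both outer terms are Noetherian $R$-modules. Thus every proper quotient of $R$ is Noetherian, and so is $R$. Since $R$ maps onto $k$, we have $|R|=\aleph_1$.

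Write $\widehat S[\epsilon]=\widehat S[z]/(z^2)$, and define a local homomorphism $\iota:R\to\widehat S[\epsilon]$ by $\iota(r)=r+\epsilon Dr$. If $ds\in N[r]$, then
$$\iota(rs)=s\,\iota(r)+\epsilon\,rDs. \tag{4.2}$$
Hence $\iota$ maps (4.1) to the exact sequence
$$0\to\widehat S/r\widehat S\xrightarrow{\ \epsilon\ }\widehat S[\epsilon]/(\iota(r))\to\widehat S/r\widehat S\to0,$$
and the map on the left is $h/r\mapsto h$. By Lemma 4.2, both outer maps become isomorphisms on completion. Therefore $\widehat R/r\widehat R\cong\widehat S[\epsilon]/(\iota(r))$. Passing to the limit over the powers of $r$ gives $\widehat R\cong\widehat S[\epsilon]$.

(2) Given $s,t\in S$, choose $0\ne r\in R$ annihilating $ds$ and $dt$. Then $rs\in R$, so $R$ has quotient field $F$. Choose $b,c\in R$ with $s-b,\ t-c\in rS$. Then
$$d(st-cs-bt)=(t-c)\,ds+(s-b)\,dt=0.$$
So the extension is quadratic, and in particular integral.

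(3) Suppose that $R$ is embeddable. Write $R=Q/(f)$, with $(Q,\mathfrak n)$ regular and $f\in\mathfrak n^2$. Choose $z\in\widehat Q$ mapping to $\epsilon$. Then $z$ has order one and $f$ divides $z^2$. Hence $z^2=uf$ for a unit $u\in\widehat Q$. Let $\bar u$ be its image in $\widehat S=\widehat Q/(z)$.

**Claim.** *For every height one prime $\mathfrak p$ of $S$, we have $\bar u\,a_{\mathfrak p}^2\in S+\mathfrak p\widehat S$.*

Choose $r\in R$ with $\mathfrak p=rS$. Choose $s\in S$ such that $ds$ is the class of $a_{\mathfrak p}/r$. Both $rs$ and $rs^2$ lie in $R$, so $(rs)^2\in rR$. Let $\rho,\eta\in Q$ be lifts of $r,rs$. Then
$$\eta^2\equiv qf\pmod{\rho Q}\quad\text{for some }q\in Q.$$
By (4.2) and the relation $f\in z^2\widehat Q$, we have $\eta\equiv za\pmod{\rho\widehat Q}$ for an element $a\in\widehat Q$ whose image in $\widehat S$ is $rDs$. Thus $(ua^2-q)f\in\rho\widehat Q$. Since $\rho,f$ is a regular sequence, $ua^2-q\in\rho\widehat Q$.

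Now map to $\widehat S$. The image of $q$ lies in $S$, and $rDs\equiv a_{\mathfrak p}\pmod{r\widehat S}$. This proves the claim.

The coefficients of $\bar u$ lie in a subfield $k_1$ generated by countably many of the indeterminates. Choose $\alpha$ so that no $t_{\alpha,m}$ is among them, and put $\mathfrak p=(x-t_{\alpha,0}y)$. By the claim,
$$\bar u(t_{\alpha,0}y,y)\,a_{\mathfrak p}^2\in k[y]_{(y)}.$$
So all coefficients of $a_{\mathfrak p}^2$ lie in one finitely generated extension $k_2$ of $k_1$. In any characteristic, the coefficients of $a_{\mathfrak p}$ are then algebraic over $k_2$. This is impossible, since they have infinite transcendence degree over $k_1$. ∎

## 5. The excellent case

The ring in Theorem 4.4 is analytically ramified, so it is not excellent. For an excellent example we move the obstruction into a flat Mittag-Leffler module, and adjoin the elements of that module as variables.

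**Setting 5.1.** Let $\lambda\ge\aleph_2$ be a cardinal and $k_0$ a prime field. Let $k=k_0(t_\alpha:\alpha<\lambda)$ be purely transcendental, and let $B=k[x,y]_{(x,y)}$, with maximal ideal $\mathfrak m$. Put $\ell_\alpha=t_\alpha x+t_\alpha^2y$.

For a finite set $J\subseteq\lambda$, define a module of rational functions in a variable $U$ by
$$W_J=\Big\{g\Big/\prod_{\alpha\in J}(U-\ell_\alpha)\ :\ g\in B[U],\ \deg g<|J|\Big\},$$
and put $W=\bigcup_JW_J$. Each $W_J$ is finite free. For $J\subseteq J'$, so is
$$W_{J'}/W_J\cong B[U]\Big/\Big(\prod_{\alpha\in J'\setminus J}(U-\ell_\alpha)\Big).$$
Hence $W$ is flat and Mittag-Leffler. The same definition over $B_0=\mathbb Z[x,y,t_\alpha:\alpha<\lambda]$ gives a flat module $W^0$ with $W=W^0\otimes_{B_0}B$.

For a two-element set $e=\{\alpha,\beta\}\subseteq\lambda$, put
$$\pi_e=x+(t_\alpha+t_\beta)y,\qquad \kappa_e=(B/\pi_eB)[1/y].$$
Then $\pi_e$ is an associate of $\ell_\alpha-\ell_\beta$, and distinct pairs give distinct primes. Finally, let $E_\alpha$ be a copy of $H^2_{\mathfrak m}(B)$ for each $\alpha<\lambda$.

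**Lemma 5.2.** *There is an exact sequence*
$$0\to L\to W\to\bigoplus_e\kappa_e\xrightarrow{\ \rho\ }\bigoplus_\alpha E_\alpha$$
*in which $L$ is free and $\rho(\kappa_{\{\alpha,\beta\}})\subseteq E_\alpha\oplus E_\beta$.*

*Proof.* Let $L\subseteq W$ be the free module on the elements $1/(U-\ell_\alpha)$, and put $M=W/L$. For $e=\{\alpha,\beta\}$, let $L_e$ be the span of the two corresponding basis elements. Then $W_e/L_e\cong B/\pi_eB$.

A nonmaximal prime of $B$ contains at most one $\pi_e$. By partial fractions, the map $\bigoplus_eW_e/L_e\to M$ is an isomorphism at every such prime. Hence $M[1/y]=\bigoplus_e\kappa_e$.

Partial fractions also show that each element of $M$ is annihilated by a product of the $\pi_e$. Modulo such a product, $y$ generates an $\mathfrak m$-primary ideal. Therefore $H^i_{\mathfrak m}(M)=H^i_{(y)}(M)$ for all $i$.

Since $L$ and $W$ are flat, their local cohomology with support in $\mathfrak m$ vanishes in degrees $0$ and $1$. It follows that $M\subseteq M[1/y]$ and
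$$M[1/y]/M=H^1_{\mathfrak m}(M)\hookrightarrow H^2_{\mathfrak m}(L)=\bigoplus_\alpha E_\alpha.$$
This defines $\rho$. The last assertion follows from naturality with respect to the inclusion of $(W_e,L_e)$ in $(W,L)$. ∎

Let $Z$ be the free $B$-module with basis $T_{e,m}$, where $e$ ranges over the two-element subsets of $\lambda$ and $m\ge0$.

**Lemma 5.3.** *There is a class $\theta\in\operatorname{Ext}^2_B(W,Z)$ with the following property. Let $S$ be a faithfully flat $B$-algebra containing $Z$ as a submodule. Suppose there are $B$-linear maps $\delta_{e,m}:S\to S$ such that*

- (a) *$\delta_{e,m}(T_{e',m'})$ is $1$ if $(e,m)=(e',m')$ and $0$ otherwise, and*
- (b) *each element of $S$ is killed by all but finitely many $\delta_{e,m}$.*

*Then the image of $\theta$ in $\operatorname{Ext}^2_B(W,S)$ is nonzero.*

*Proof.* The module $B[1/y]$ has a free resolution of length one, with generators $v_m$ and relations $v_m-yv_{m+1}$ for $m\ge0$. Tensoring it with $B\xrightarrow{\pi_e}B$ resolves $\kappa_e$. Thus, for every $B$-module $M$,
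$$\operatorname{Ext}^2_B(\kappa_e,M)=M^{\mathbb N}\big/\{(\pi_eb_m+c_m-yc_{m+1})_m:b_m,c_m\in M\}. \tag{5.1}$$
Let $\theta_e\in\operatorname{Ext}^2_B(\kappa_e,Z)$ be the class of $(T_{e,m})_m$. Define $\theta$ to be the pullback of $(\theta_e)_e$ along $W\to\bigoplus\kappa_e$.

Suppose that $\theta$ vanishes in $\operatorname{Ext}^2_B(W,S)$. Since $L$ is free, $(\theta_e)_e$ vanishes in $\operatorname{Ext}^2_B(W/L,S)$. It therefore comes from $\operatorname{Ext}^2_B(\operatorname{im}\rho,S)$. As $B$ has global dimension two, it comes from an element
$$(u_\alpha)\in\prod_\alpha\operatorname{Ext}^2_B(E_\alpha,S).$$
By Lemma 5.2, the image of $\theta_{\{\alpha,\beta\}}$ is the sum of a pullback of $u_\alpha$ and a pullback of $u_\beta$.

Each $E_\alpha$ has a resolution by countably generated free modules. So $u_\alpha$ is represented by a cocycle with values in a countably generated submodule $S_\alpha\subseteq S$. Let $\mathcal E_\alpha$ be the set of pairs $e$ such that $\delta_{e,m}(S_\alpha)\ne0$ for some $m$. By (b), it is countable.

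Since $\lambda\ge\aleph_2$, there is $\beta$ with $\omega_1\le\beta<\lambda$ that belongs to no pair in $\bigcup_{\alpha<\omega_1}\mathcal E_\alpha$. Next choose $\alpha<\omega_1$ that belongs to no pair in $\mathcal E_\beta$. With $e=\{\alpha,\beta\}$, every $\delta_{e,m}$ vanishes on $S_\alpha+S_\beta$.

The class $\theta_e$ vanishes in $\operatorname{Ext}^2_B(\kappa_e,S/(S_\alpha+S_\beta))$. By (5.1), there are $b_j,c_j\in S$ with
$$T_{e,j}\equiv\pi_eb_j+c_j-yc_{j+1}\pmod{S_\alpha+S_\beta}\qquad(j\ge0).$$
Choose $m$ with $\delta_{e,m}(c_0)=0$. Multiplying by $y^j$ and summing gives
$$\sum_{j=0}^my^jT_{e,j}-c_0\in(\pi_e,y^{m+1})S+S_\alpha+S_\beta.$$
Applying $\delta_{e,m}$, we get $y^m\in(\pi_e,y^{m+1})S$. This contradicts faithful flatness. ∎

**Theorem 5.4.** *Let $\lambda\ge\aleph_2$, let $k_0$ be a prime field, and let $f\in k_0[z_1,\dots,z_n]$ be a nonzero quadratic form. There is a nonembeddable excellent Henselian local ring $R$ with*
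$$\widehat R\cong k'[[x,y,z_1,\dots,z_n]]/(f),$$
*where $k'$ is a separably closed extension of $k_0$ and $|R|=|k'|=\lambda$.*

*Proof.* Write $f=\sum z_ig_i$ with linear forms $g_i$, and put
$$\Lambda=\big(k[x,y,z_1,\dots,z_n]/(f)\big)_{(x,y,z_1,\dots,z_n)}.$$
A subscript $\Lambda$ denotes extension of scalars from $B$.

Choose a free resolution $(G^0_\bullet,\partial)$ of $W^0$ over $B_0$, with terms of rank at most $\lambda$. Since $W^0$ is flat, $G_\bullet=G^0_\bullet\otimes B$ resolves $W$. Put $Y=\partial G_1$ and $Y'=\partial G_2$. The module $Y$ is pure in $G_0$, so it is flat and Mittag-Leffler. Represent the class of Lemma 5.3 by a cocycle $\theta:G_2\to Z$. It factors through $Y'$.

**Claim 1.** *There is a flat Mittag-Leffler $\Lambda$-module $V\supseteq Z_\Lambda$ of cardinality $\lambda$, with $B$-linear maps $j_0:G_0\to V$ and $j_1,\dots,j_n:G_1\to V$, such that*
$$j_0\partial=\sum_{i=1}^nz_ij_i,\qquad j_i\partial=g_i\theta\quad(1\le i\le n). \tag{5.2}$$
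*Moreover, $V/(z_1,\dots,z_n)V=Z\oplus Y^n\oplus W$.*

Push out $0\to(Y'_\Lambda)^n\to(G_1)_\Lambda^n\to Y_\Lambda^n\to0$ along the map to $Z_\Lambda$ with components $g_i\theta$. This gives an exact sequence
$$0\to Z_\Lambda\to V'\to Y_\Lambda^n\to0$$
and maps $j_i:G_1\to V'$ with $j_i\partial=g_i\theta$.

Because $f=0$ in $\Lambda$, the map $\sum z_ij_i$ kills $Y'$ and induces a map $Y_\Lambda\to V'$. Push out $0\to Y_\Lambda\to(G_0)_\Lambda\to W_\Lambda\to0$ along it. We obtain
$$0\to V'\to V\to W_\Lambda\to0$$
and the map $j_0$. By Proposition 2.4(1), $V$ is flat and Mittag-Leffler. Modulo the $z_i$, both pushouts are along zero maps and therefore split. This proves Claim 1.

Let $A$ be the localization of $\operatorname{Sym}_\Lambda(V)$ at the prime ideal generated by the maximal ideal of $\Lambda$. Let $R$ be a strict Henselization of $A$, with residue field $k'$. Both $R$ and $k'$ have cardinality $\lambda$.

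**Claim 2.** *$R$ is Noetherian and excellent, and it has the stated completion.*

By Proposition 2.4(3), $V$ is a directed union of finite free modules with split inclusions. Thus $A$ is the direct limit of rings $A_\mu$, each a polynomial ring in finitely many variables over $\Lambda$ localized at the extended maximal ideal. The transition maps are flat and local, and maximal ideals extend to maximal ideals. By [EGA, $0_{\rm III}$, 10.3.1.3], $A$ is Noetherian and flat over each $A_\mu$. The same is therefore true of $R$.

The closed fiber of $A_\mu\to\widehat R$ is $k'$, which is separable over the residue field of $A_\mu$. By Proposition 2.2(3), this map is regular. Since $R$ is a direct limit of étale $A$-algebras,
$$H_1(R,\widehat R,-)=H_1(A,\widehat R,-)=\varinjlim H_1(A_\mu,\widehat R,-)=0.$$
Thus the formal fibers of $R$ are geometrically regular.

A coefficient field gives a surjection $k'[[x,y,z_1,\dots,z_n]]/(f)\to\widehat R$. By flatness over $\Lambda$, the two rings have the same Hilbert function, so this is an isomorphism. In particular $R$ is Cohen–Macaulay, and hence universally catenary. By [EGA, IV, 7.8.3], it is excellent.

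**Claim 3.** *The class $\theta$ is nonzero in $\operatorname{Ext}^2_B(W,S)$, where $S=R/(z_1,\dots,z_n)R$.*

By Claim 1, $S$ is a strict Henselization of a localization of the polynomial ring $\operatorname{Sym}_B(Y^n\oplus W)[T_{e,m}]$. It is faithfully flat over $B$. Its module of differentials over $\operatorname{Sym}_B(Y^n\oplus W)$ is free on the $dT_{e,m}$. Hence the partial derivatives $\partial/\partial T_{e,m}$ satisfy the hypotheses of Lemma 5.3.

**Claim 4.** *$R$ is not embeddable.*

Suppose that $Q\to R$ is a surjection with $(Q,\mathfrak n)$ regular. We may assume that its kernel is generated by one element of $\mathfrak n^2$. Lift $x$, $y$, the $t_\alpha$ and the $z_i$ to $Q$. This makes $Q$ a $B_0$-algebra, and the lifts of $x,y,z_1,\dots,z_n$ form a regular system of parameters.

Write $\tilde z_i$ for the lift of $z_i$. Lift each $g_i$ to a linear form $\tilde g_i$ in $\tilde z_1,\dots,\tilde z_n$. The element $\tilde f=\sum\tilde z_i\tilde g_i$ lies in the kernel and has initial form $f$, of degree two. It therefore generates the kernel.

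Regard $j_0$, the $j_i$ and $\theta$ as maps into $R$. Lift them to $B_0$-linear maps
$$\varphi_0:G^0_0\to Q,\qquad\varphi_i:G^0_1\to Q,\qquad\tau:G^0_2\to Q.$$
By (5.2), there are $B_0$-linear maps $\psi:G^0_1\to Q$ and $\chi_i:G^0_2\to Q$ with
$$\varphi_0\partial-\sum_i\tilde z_i\varphi_i=\tilde f\psi,\qquad\varphi_i\partial-\tilde g_i\tau=\tilde f\chi_i.$$
Compose the first equation with $\partial$ and substitute the second. Since $\partial^2=0$,
$$\tilde f\,\psi\partial=-\tilde f\Big(\tau+\sum_i\tilde z_i\chi_i\Big).$$
Cancel $\tilde f$ and map to $S$. We find that $\theta:G_2\to S$ is a coboundary, contrary to Claim 3. ∎

**Example 5.5.** For $f=z_1^2$, the ring $R$ has dimension two and contains a principal prime of square zero with regular quotient. For $f=z_1z_2$, it is reduced of dimension three. For $f=z_1z_2+z_3^2$, it is a normal domain of dimension four.

**Corollary 5.6.** *The following statements are equivalent.*

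1. *$2^{\aleph_0}=\aleph_1$.*
2. *Every excellent local complete intersection with residue field $\mathbb C$ is embeddable.*
3. *Every excellent Henselian local ring with residue field $\mathbb C$ is embeddable.*

*Proof.* A Noetherian local ring with residue field $\mathbb C$ embeds in its completion, so it has cardinality $2^{\aleph_0}$. Hence (1) implies (2) and (3), by Theorem 3.6(3).

If (1) fails, apply Theorem 5.4 with $k_0=\mathbb Q$ and $\lambda=2^{\aleph_0}$. The field $k'$ is algebraically closed, of characteristic zero and of cardinality $2^{\aleph_0}$, so $k'\cong\mathbb C$. Thus (2) and (3) both fail. ∎

**Remark 5.7.** Our excellent example of dimension two is not reduced. We do not know whether a two-dimensional complete intersection that is both excellent and reduced must be embeddable. By Theorem 3.6, a counterexample would have cardinality at least $\aleph_2$.
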